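\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\QED}
\def\QED{\hfill \ \rule{0.5em}{0.5em}}

\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\diam}{\mathrm{diam}}

\begin{document}

\title{The worst diameter of the finite lamplighter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every $n\ge 4$ the largest diameter of a connected Cayley
graph of $C_2\wr C_n$ is exactly $\lfloor 5n/2\rfloor-2$. Ab\'ert and Babai
had obtained the upper bound $20(n-1)$ for odd primes $n$. We also determine
this quantity within a factor of $4$ for $A\wr H$, where $A$ is any finite
abelian group and $H$ is any finite group.
\end{abstract}

Suppose that $X$ generates the finite group $G$. For $g\in G$ we write $|g|$
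for the length of a shortest word in $X\cup X^{-1}$ with value $g$. The
maximum of $|g|$ is $\diam(G,X)$, the diameter of the undirected Cayley
graph. Following \cite{ab}, we call
\begin{equation*}
\diam_{\max}(G)=\max_{\langle X\rangle=G}\diam(G,X)
\end{equation*}
the \emph{worst diameter} of $G$.

Lubotzky asked for an infinite family of boundedly generated groups whose
worst diameter is logarithmic in their order. Ab\'ert and Babai \cite{ab}
found one by proving that $\diam_{\max}(C_2\wr C_p)\le 20(p-1)$ for odd
primes $p$. (We quote the arXiv version of their paper throughout.) They
noted that their method also gives $\diam_{\max}(C_q\wr C_p)\le K_qp$ for
distinct primes $p$ and $q$, with $K_q$ independent of $p$.

More recently, Eberhard, Maini, Sabatini and Tracey \cite{emst} proved
polylogarithmic bounds for large classes of groups, including all solvable
groups of bounded exponent. For $C_2\wr C_n$ they record the bound $O(n^2)$.
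Bayasgalan \cite{bay} showed that the worst diameter can be sublogarithmic
if the number of generators is allowed to grow. We know of no earlier
improvement of the bound $20(p-1)$.

We determine the worst diameter of $C_2\wr C_n$ exactly, whether or not $n$
is prime.

\begin{theorem}\label{thm:main}
For every $n\ge 2$,
\begin{equation*}
\diam_{\max}(C_2\wr C_n)=\max\left\{2n,\ \lfloor 5n/2\rfloor-2\right\}.
\end{equation*}
\end{theorem}

The maximum is attained by the standard generators, a shift and a single
lamp. Their Cayley graph is the graph of cube-connected cycles, whose
diameter is known \cite{fhl}. So the content of Theorem~\ref{thm:main} is
that no other set of generators is worse, even by one step.

The cyclic group may be replaced by any finite group $H$. All our wreath
products are taken with respect to the regular action.

\begin{theorem}\label{thm:top}
If $H$ is a group of order $n$, then $\diam_{\max}(C_2\wr H)\le 3n-2$. If
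moreover $H$ is abelian and $n\ge 5$, then
$\diam_{\max}(C_2\wr H)\le\lfloor 5n/2\rfloor-2$.
\end{theorem}

For other lamp groups we use a general estimate for extensions. In contrast
to the bound obtained from Schreier's lemma (see \cite[Lemma 3]{ab}), it
does not multiply the worst diameters of the subgroup and the quotient.

\begin{theorem}\label{thm:ext}
Let $N\cong C_{m_1}\times\dots\times C_{m_r}$, where
$m_1\mid\dots\mid m_r=q$, be a normal subgroup of index $n$ in a finite
group $G$. Then
\begin{equation*}
\diam_{\max}(G)\le (q+1)(n-1)+\sum_{i=1}^r(m_i-1).
\end{equation*}
\end{theorem}

\begin{corollary}\label{cor:wreath}
Let $A=C_{a_1}\times\dots\times C_{a_r}\ne 1$, where $a_1\mid\dots\mid a_r$,
and put $\delta=\sum_i\lfloor a_i/2\rfloor$. Then for every group $H$ of
order $n\ge 2$,
\begin{equation*}
(\delta+1)n\le\diam_{\max}(A\wr H)\le(4\delta+2)n.
\end{equation*}
\end{corollary}

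Here $\delta$ is the worst diameter of $A$ \cite{kl}. In particular, if $A$
is fixed and $H$ runs through any infinite family of boundedly generated
finite groups, then the groups $A\wr H$ answer Lubotzky's question.

\bigskip

We begin by translating words into walks. This description of word length by
flows and Euler trails is familiar from free solvable groups
\cite{dls,mruv}.

Let $X$ generate $G$, let $N\vartriangleleft G$ be abelian, and put $H=G/N$
and $n=|H|$. Write $\bar x$ for the image of $x$ in $H$. Let $\Gamma$ be the
graph with vertex set $H$ and edge set $E=H\times X$, where the edge $(h,x)$
goes from $h$ to $h\bar x$. Loops and parallel edges are kept. For $x\in X$
let $E_x=H\times\{x\}$. Words in $X\cup X^{-1}$ correspond to walks in
$\Gamma$ starting at $1$; the letter $x^{-1}$ traverses an edge of $E_x$
backwards.

Choose a transversal $\tau:H\to G$ with $\tau(1)=1$, and label each edge by
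its Schreier generator
\begin{equation*}
\lambda(h,x)=\tau(h)\,x\,\tau(h\bar x)^{-1}\in N.
\end{equation*}
Writing $N$ additively, extend $\lambda$ to a homomorphism $\Z^E\to N$.
Suppose that a walk goes from $1$ to $t$ and that $f(e)$ is the number of
its forward traversals of $e$ minus the number of its backward traversals.
The product of the labels telescopes, so the corresponding word has value
\begin{equation}\label{eq:value}
\lambda(f)\cdot\tau(t).
\end{equation}

Until the end of the proof of Theorem~\ref{thm:main} we take
$G=W=C_2\wr H$. Let $F=\mathbb F_2$, let $N=V$ be the group algebra $FH$,
and let $z\in V$ be the sum of all elements of $H$. The elements of $W$ are
pairs $(v,h)$, with $(v,h)(v',h')=(v+hv',hh')$. If $x=(v_x,\bar x)$ and
$\tau(h)=(0,h)$, then $\lambda(h,x)=hv_x$. Only the parity of $f(e)$ now
matters in (\ref{eq:value}).

We regard subsets of $E$ as vectors over $F$, so that $+$ is symmetric
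difference. For $J\subseteq E$ let $\partial J\in V$ be the sum of the
vertices of odd degree in $J$, a loop counting twice. Let $V_0<V$ consist of
the vectors of even weight, and put
\begin{equation*}
\Phi(J)=(\lambda(J),\partial J)\in M=V\oplus V_0.
\end{equation*}
The map $\Phi$ is linear and commutes with the left action of $H$. We say
that $J$ \emph{represents} $g=(v,t)$ if $\Phi(J)=(v,1+t)$. Every $g\in W$ is
represented by some set, namely by the edges that a word for $g$ traverses
an odd number of times. Hence $\Phi$ maps onto $M$. Note that
$\dim M=2n-1$. For $S\subseteq E$ we write $\langle S\rangle$ for the span
of the vectors $\Phi(e)$, $e\in S$.

\begin{lemma}\label{lem:euler}
Let $J$ represent $g$ and let $R\subseteq E$. If every edge of $J\cup R$ can
be reached from the vertex $1$ within $J\cup R$, then $|g|\le|J|+2|R|$.
\end{lemma}

\begin{proof}
Let $g=(v,t)$. Take one copy of each edge of $J$ and add two copies of each
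edge of $R$. The vertices of odd degree in this multigraph are $1$ and $t$,
or there are none if $t=1$. So it has an Euler trail from $1$ to $t$. By
(\ref{eq:value}), the corresponding word has value $(\lambda(J),t)=g$.
\end{proof}

\bigskip

The following case already gives the upper bound of Theorem~\ref{thm:main}
when $n$ is a prime power. The use of consecutive translates as a basis of a
cyclic module is taken from \cite[Lemma 5]{ab}. To reach the exact value we
compare a representing set with a partial complement of it.

\begin{lemma}\label{lem:cyclic}
Suppose that $n\ge2$ and $H=\langle\bar x\rangle$ for some $x\in X$. Then
\begin{equation*}
\diam(W,X)\le\max\left\{2n,\ \lfloor 5n/2\rfloor-2\right\}.
\end{equation*}
\end{lemma}

\begin{proof}
Fix $g\in W$. Put $c=\bar x$ and $C=E_x$. Then $C$ is a cycle through all
$n$ vertices. If a set $J$ representing $g$ has $j$ edges in $C$ and at most
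$u$ edges outside $C$, then
\begin{equation}\label{eq:cycle}
|g|\le
\begin{cases}
u+n & \text{if } j=n,\\
u+2n-2-j & \text{if } j<n.
\end{cases}
\end{equation}
This is Lemma~\ref{lem:euler}, with $R=\emptyset$ in the first case, and
with $R$ consisting of all but one of the edges of $C\setminus J$ in the
second.

Call $y\in X$ \emph{even} or \emph{odd} according to the weight of $v_y$. We
have $\Phi(E_y)=0$ if $y$ is even and $\Phi(E_y)=(z,0)$ if $y$ is odd. The
only subsets of $C$ killed by $\partial$ are $\emptyset$ and $C$. So
$\dim\langle C\rangle$ is $n-1$ if $x$ is even and $n$ if $x$ is odd.

Suppose first that $x$ is even. Then $C$ and $n$ further edges span $M$, so
$g$ is represented by a set $J$ with at most $n$ edges outside $C$. Since
$J+C$ also represents $g$, we may assume that $j\ge\lceil n/2\rceil$. By
(\ref{eq:cycle}), either $|g|\le 2n$ or
$|g|\le 3n-2-\lceil n/2\rceil=\lfloor5n/2\rfloor-2$.

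From now on let $x$ be odd. List $X$ as $x_1=x,x_2,\dots,x_r$ and put
\begin{equation*}
M_i=\langle E_{x_1}\cup\dots\cup E_{x_i}\rangle,\qquad
d_i=\dim M_i/M_{i-1}\quad(2\le i\le r).
\end{equation*}
Then $d_2+\dots+d_r=n-1$. The $F[c]$-module $M_i/M_{i-1}$ is generated by
the image of the edge $(1,x_i)$, so the images of the edges
\begin{equation}\label{eq:window}
(c^s,x_i),\qquad 0\le s<d_i,
\end{equation}
form a basis of it. Therefore $g$ is represented by a set $J$ all of whose
edges lie in $C$ or are of the form (\ref{eq:window}).

Let $d\ge1$ be the largest of the $d_i$, attained for the generator $y$, and
put $m=n-1-d$. Let $P\subset C$ be the path with vertices
$1,c,\dots,c^{d-1}$, and set
\begin{equation*}
w=|J\cap E_y|,\qquad j=|J\cap C|,\qquad b=|J\cap(C\setminus P)|.
\end{equation*}
Then $J$ has at most $m$ edges outside $C\cup E_y$. Also $w\le d$, $b\le j$
and $b\le n-d+1$.

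We claim that every edge of $J\cup P$ can be reached from $1$ within
$J\cup P$. Otherwise some component with at least one edge contains no
vertex of $P$. All edges (\ref{eq:window}) start on $P$, so this component
is a path contained in $J\cap C$. Its two ends have odd degree in $J$ and
differ from $1$. This is impossible, because $J$ has at most one vertex of
odd degree other than $1$.

We may thus apply Lemma~\ref{lem:euler} with $R=P\setminus J$. As
$|R|=d-1-(j-b)$, we obtain
\begin{equation}\label{eq:short}
|g|\le m+w+2d-2+2b-j.
\end{equation}
Since $w\le d$ and $2b-j\le n-d+1$, this gives $|g|\le 2n+d-2$, which
suffices if $d\le n/2$. So we assume that $d\ge(n+1)/2$, and hence
$2b\le n+1$. We may also assume that $j<n$, since otherwise
(\ref{eq:cycle}) gives $|g|\le m+w+n\le 2n-1$.

If $y$ is even, then $J+E_y$ represents $g$. It has $j$ edges in $C$ and at
most $m+n-w$ others, so $|g|\le m+3n-w-2-j$ by (\ref{eq:cycle}). Adding
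(\ref{eq:short}) and using $m+d=n-1$, we get
\begin{equation*}
2|g|\le 5n-6+2(b-j)\le 5n-6.
\end{equation*}

If $y$ is odd, then $J+E_y+C$ represents $g$. It has $n-j$ edges in $C$ and
at most $m+n-w$ others. For $j\ge1$, (\ref{eq:cycle}) gives
$|g|\le m+2n-w-2+j$, and adding (\ref{eq:short}) we get
\begin{equation*}
2|g|\le 4n-6+2b\le 5n-5.
\end{equation*}
For $j=0$ we have $b=0$ and $|g|\le m+2n-w$, and adding (\ref{eq:short}) we
get $2|g|\le 4n-4$. In each case the required bound follows.
\end{proof}

\bigskip

When no single generator maps to a generator of $H$, we cut $\Gamma$ into
small pieces and treat them one at a time.

The \emph{fan} $\Delta_s$ consists of a path $u_1\dots u_s$, a hub $o$, and
the $s$ spokes $ou_i$. It has $2s-1$ edges. Its \emph{cycle space}, formed
by the edge sets in which all degrees are even, has the $s-1$ triangles as a
basis. For an edge set $S$ let $\kappa(S)$ be the number of components of
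the spanning subgraph of $\Delta_s$ with edge set $S$.

\begin{lemma}\label{lem:fan}
Let $1\le s\le 4$ and let $K$ be a $k$-dimensional subspace of the cycle
space of $\Delta_s$. Then every coset of $K$ in the space of all edge sets
contains a set $S$ with
\begin{equation*}
|S|+2(\kappa(S)-1)\le 2s-k.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\sigma(S)=2s-|S|-2(\kappa(S)-1)$. We need a set with $\sigma(S)\ge k$.
Observe that $\sigma(S)$ is the sum, over the components, of $2v-2-e$, where
$v$ and $e$ count the vertices and edges of the component.

A component with $v\ge2$ has at most $2v-3$ edges. Equality holds only for a
single edge and for a \emph{subfan}, by which we mean the set of all edges
among $o,u_i,u_{i+1},\dots,u_j$ for some $i<j$. So $\sigma(\emptyset)=0$,
every nonempty $S$ has $\sigma(S)\ge1$, and $\sigma(S)=1$ only if $S$ is a
single edge or a subfan. This settles the cases $k=0$ and $k=1$.

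Let $k=2$, and suppose that all four members of the coset have
$\sigma\le1$. They have the same set of vertices of odd degree. A single
edge is determined by this set. So is a subfan other than a triangle, since
its vertices of odd degree on the path are $u_{i+1},\dots,u_{j-1}$. Hence
the common set is empty, and the coset consists of $\emptyset$ and three
triangles. But the four members of the coset sum to zero, while the
triangles are linearly independent. This is a contradiction.

Finally let $k=3$, so that $s=4$ and $K$ is the whole cycle space. Adding
triangles, we find a member $S$ of the coset that contains all three edges
of the path. If $S$ has $0$, $1$ or $2$ spokes, then $\sigma(S)$ is $3$, $4$
or $3$, respectively. Otherwise, up to reflection, its spokes have indices
$\{1,2,3,4\}$, $\{1,2,3\}$ or $\{1,2,4\}$. Add the triangle $ou_2u_3$. The
new set consists of $u_1u_2$, $u_3u_4$ and the spokes with indices
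$\{1,4\}$, $\{1\}$ or $\{1,3,4\}$. The corresponding values of $\sigma$ are
$4$, $3$ and $3$.
\end{proof}

\bigskip

A \emph{fan partition} of $\Gamma$ is an ordered partition $P_1,\dots,P_f$
of $H\setminus\{1\}$ with two properties. First, each $P_i$ is the vertex
set of a path in $\Gamma$ with at most $4$ vertices. Second, every vertex of
$P_i$ has a neighbor in $\{1\}\cup P_1\cup\dots\cup P_{i-1}$. We call the
vertices of the latter set \emph{earlier} than those of $P_i$.

\begin{lemma}\label{lem:partition}
If $\Gamma$ has a fan partition with $f$ parts, then
$\diam(W,X)\le 2n-1+f$.
\end{lemma}

\begin{proof}
Let $s_i=|P_i|$. Let $D_i$ consist of the $s_i-1$ edges of the path on $P_i$
and of one edge from each vertex of $P_i$ to an earlier vertex. The sets
$D_i$ are disjoint. After all earlier vertices are identified to a hub,
$D_i$ becomes the fan $\Delta_{s_i}$. Put
\begin{equation*}
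M_0=0,\qquad M_i=\langle D_1\cup\dots\cup D_i\rangle,\qquad
r_i=\dim M_i/M_{i-1},
\end{equation*}
and let
\begin{equation*}
K_i=\{S\subseteq D_i\mid \Phi(S)\in M_{i-1}\}.
\end{equation*}
Then $\dim K_i=2s_i-1-r_i$. The edges of $D_1\cup\dots\cup D_{i-1}$ do not
meet $P_i$, so every $S\in K_i$ has even degree at each vertex of $P_i$, and
consequently also at the hub. Thus $K_i$ lies in the cycle space of the fan.

The subsets of $D_i$ with a given image in $M_i/M_{i-1}$ form a coset of
$K_i$. Lemma~\ref{lem:fan} gives a set $S$ in this coset, and we can connect
its components by $\kappa(S)-1$ further edges of the fan. So for every
element of $M_i/M_{i-1}$ there are $J_i,R_i\subseteq D_i$ such that $J_i$
has this image, $J_i\cup R_i$ joins every vertex of $P_i$ to an earlier
vertex, and
\begin{equation*}
|J_i|+2|R_i|\le r_i+1.
\end{equation*}

Now let $g=(v,t)$. Choose a set $J_*$ of at most $\dim M/M_f$ edges, outside
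all the $D_i$, with $\Phi(J_*)\equiv(v,1+t)$ modulo $M_f$. For
$i=f,f-1,\dots,1$ in turn, choose $J_i$ and $R_i$ as above so that
\begin{equation*}
\Phi(J_*+J_f+\dots+J_i)\equiv(v,1+t)\pmod{M_{i-1}}.
\end{equation*}
Then $J=J_*\cup J_f\cup\dots\cup J_1$ represents $g$. If $R=\bigcup_i R_i$,
then $J\cup R$ joins every vertex to $1$, by induction on $i$.
Lemma~\ref{lem:euler} gives
\begin{equation*}
|g|\le\dim M/M_f+\sum_{i=1}^f(r_i+1)=2n-1+f.
\end{equation*}
\end{proof}

\bigskip

We can now prove the results stated at the beginning.

\bigskip

\begin{proof}[Proof of Theorem~\ref{thm:top}]
List the vertices other than $1$ in order of their distance from $1$. This
is a fan partition into $n-1$ singletons, so Lemma~\ref{lem:partition} gives
the bound $3n-2$.

Now let $H$ be abelian and $n\ge5$. By Lemma~\ref{lem:cyclic} we may assume
that no $\bar x$ generates $H$. Then there is a proper subgroup $L<H$, of
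order $\ell\ge3$, whose elements form a cycle
$h_0=1,h_1,\dots,h_{\ell-1}$ in $\Gamma$. Indeed, if some $\bar x$ has order
at least $3$, take $L=\langle\bar x\rangle$. Otherwise $H$ is elementary
abelian of order at least $8$, and we take the subgroup generated by two
distinct nontrivial images of generators.

Choose $y\in X$ with $b=\bar y\notin L$. Every coset of $L$ carries a
translate of our cycle, and $h_i$ is adjacent to $bh_i$ because $H$ is
abelian. We partition $(L\cup bL)\setminus\{1\}$ into the $\ell-1$ paths
\begin{equation*}
(b),\qquad (h_i,\,bh_i)\quad(1\le i\le\ell-3),\qquad
(h_{\ell-2},\,h_{\ell-1},\,bh_{\ell-1},\,bh_{\ell-2}),
\end{equation*}
in this order. Each of their vertices has an earlier neighbor; for the last
path these neighbors are $h_{\ell-3}$, $h_0$, $bh_0$ and $bh_{\ell-3}$.

Order the remaining cosets of $L$ so that each is obtained from a previous
coset by multiplication by some $\bar x^{\pm1}$. Then each of their vertices
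has a neighbor in a previous coset. Cut each of these cosets into
$\lceil\ell/4\rceil\le\ell/2$ paths with at most $4$ vertices. We obtain a
fan partition with
\begin{equation*}
f\le\ell-1+\left(\frac n\ell-2\right)\frac\ell2=\frac n2-1.
\end{equation*}
Since $f$ is an integer, Lemma~\ref{lem:partition} gives
$\diam(W,X)\le\lfloor5n/2\rfloor-2$.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\ge5$ the upper bound is contained in Theorem~\ref{thm:top}. For
$2\le n\le4$ the number $n$ is a prime power, so every generating set of
$C_n$ contains a generator, and Lemma~\ref{lem:cyclic} applies.

The lower bound is known \cite{fhl}, but its proof is short. Let
$C_n=\langle c\rangle$ and let $X$ consist of the lamp $(1,1)$ and the shift
$(0,c)$. A word for $(z,c^i)$ uses the lamp at least $n$ times, and its
shifts form a walk on the $n$-cycle from $1$ to $c^i$ that visits every
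vertex. For $i=0$ this walk has at least $n$ steps, so $\diam(W,X)\ge2n$.

For $i=\lfloor n/2\rfloor$, lift the walk to a walk on $\Z$ from $0$ to some
$t\equiv i\pmod n$. The lift uses at least $n-1$ different edges, and it
uses those not lying between $0$ and $t$ at least twice. So its length is at
least $\max\{|t|,\,2(n-1)-|t|\}$. Either $|t|\le\lceil n/2\rceil$ or
$|t|\ge n+\lfloor n/2\rfloor$. In both cases the length is at least
$n+\lfloor n/2\rfloor-2$. Adding the $n$ lamps, we get
$\diam(W,X)\ge\lfloor5n/2\rfloor-2$.
\end{proof}

\bigskip

For Theorem~\ref{thm:ext} we return to an arbitrary abelian normal subgroup
$N$. A \emph{circulation} is a function on $E$ whose inflow equals its
outflow at every vertex. The next lemma is a standard fact from the theory
of flows (cf.\ Tutte \cite{tutte}).

\begin{lemma}\label{lem:round}
Let $\varphi$ be an integer circulation and let $p$ be a positive integer.
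There is an integer circulation $\psi$, vanishing wherever $\varphi$ does,
such that $|\varphi(e)-p\psi(e)|\le p-1$ for every edge $e$.
\end{lemma}

\begin{proof}
Start with the real circulation $\varphi/p$. The edges with nonintegral
values form a subgraph with no vertex of degree $1$. If there are any such
edges, they therefore contain a cycle, possibly a loop. Push flow around
this cycle until one of its values first becomes an integer, and repeat.
The process ends with an integer circulation $\psi$ in which every value of
$\varphi/p$ has been rounded up or down.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Fix a spanning tree $T$ of $\Gamma$. For $e\notin T$ let $\gamma_e$ be the
integer circulation supported on $T\cup\{e\}$ with $\gamma_e(e)=1$. Every
integer circulation is an integer combination of the $\gamma_e$. Every
element of $N$ is the value of a closed walk, so by (\ref{eq:value}) the
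elements $\lambda(\gamma_e)$ generate $N$.

Choose a chain of divisors $1=q_0\mid q_1\mid\dots\mid q_s=q$ that contains
all the $m_i$ and in which each $p_j=q_j/q_{j-1}$ is prime. Then
$q_{j-1}N/q_jN$ is a vector space over $\mathbb F_{p_j}$ of dimension
\begin{equation*}
d_j=|\{i\mid m_i\ge q_j\}|,
\end{equation*}
and it is spanned by $d_j$ of the elements $q_{j-1}\lambda(\gamma_e)$. So
each of its elements is the image of $q_{j-1}\lambda(\varphi_j)$ for an
integer circulation $\varphi_j$ supported on at most $n-1+d_j$ edges.
Subtracting $p_j\psi$ from $\varphi_j$ does not change this image. By
Lemma~\ref{lem:round} we may therefore assume that
$|\varphi_j(e)|\le p_j-1$ for all $e$.

Going through $j=1,\dots,s$ in turn, we can thus write any element of $N$ as
$\lambda(f)$, where $f=\sum_jq_{j-1}\varphi_j$ is a circulation with
\begin{equation}\label{eq:norm}
\sum_{e}|f(e)|\le\sum_{j=1}^s(q_j-q_{j-1})(n-1+d_j)
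=(q-1)(n-1)+\sum_{i=1}^r(m_i-1).
\end{equation}

Let $g\in G$ have image $t\in H$. Take a walk in $T$ from $1$ to $t$ that
visits every vertex and has length at most $2(n-1)$. Let $g_0$ be its value.
Choose $f$ as in (\ref{eq:norm}) with $\lambda(f)=gg_0^{-1}\in N$. The
circulation $f$ decomposes into closed walks of total length
$\sum_e|f(e)|$. Since our walk visits every vertex, we can insert all these
closed walks into it. By (\ref{eq:value}) the new walk has value
$\lambda(f)g_0=g$, and by (\ref{eq:norm}) its length is within the stated
bound.
\end{proof}

\bigskip

\begin{proof}[Proof of Corollary~\ref{cor:wreath}]
Apply Theorem~\ref{thm:ext} to the base group $N=A^H$. Here
$q\le2\delta+1$ and $\sum(m_i-1)=n\sum(a_i-1)\le2\delta n$, which gives the
upper bound.

For the lower bound, take generators of $H$ together with generators of the
cyclic factors of one copy of $A$. Some $a\in A$ has length $\delta$ with
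respect to the latter. A word for $(a,\dots,a)\in A^H$ needs at least
$\delta n$ letters from $A$. It also needs at least $n$ letters from $H$,
since these trace a closed walk through all of $H$.
\end{proof}

\bigskip

\noindent\textbf{Remark.} A bound $\diam_{\max}(A\wr H)\le K_A|H|$, with
$K_A$ independent of $H$, holds for every finite nilpotent group $A$.
Indeed, suppose that $A$ is nonabelian, let $Z$ be the last nontrivial term
of its lower central series, and let every element of $Z$ be a product of
$k$ commutators in $A$. Then every element of $Z^H$ is a product of $k$
commutators in $A^H$. These commutators depend on their entries only modulo
the central subgroup $Z^H$. Hence
\begin{equation*}
\diam_{\max}(A\wr H)\le(4k+1)\diam_{\max}((A/Z)\wr H),
\end{equation*}
and induction on the class reduces the claim to Corollary~\ref{cor:wreath}.

\bigskip

One might expect the standard generators to be the worst ones for every
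cyclic lamp group. This already fails for $C_3\wr C_n$ when $n$ is large and
$3\nmid n$. The standard generators give diameter at most $5n/2$. Consider
instead the generators $x=(z,c)$ and $y=(1-c,1)$, now over $\mathbb F_3$,
and the element
\begin{equation*}
g=\Big(\sum_{i=0}^{n-1}i\,c^i(1-c),\ 1\Big).
\end{equation*}
In a word for $g$, the exponent sum of $x$ is divisible by $3n$. The net
number of letters $y$ used at the vertex $c^i$ is congruent to $i+a$ modulo
$3$, for some constant $a$ and all $0\le i<n$. So $y^{\pm1}$ occurs at least
$\lfloor2n/3\rfloor$ times, and the walk omits at most two vertices of the
cycle, since the omitted vertices are consecutive. Its lift to $\Z$ is
either closed or ends at distance at least $3n$ from $0$, so it has at least
$2(n-3)$ steps. Thus $|g|\ge\lfloor8n/3\rfloor-6$.

Two questions remain open here. We do not know whether the bound
$\lfloor5n/2\rfloor-2$ of Theorem~\ref{thm:top} holds for all nonabelian
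groups $H$ of order $n$; for these we have proved only $3n-2$. Nor do we
know whether $\diam_{\max}(A\wr C_n)=O(n)$ for every fixed finite group $A$.

\bigskip

\end{document}
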